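\documentclass[preprint,amsmath,amssymb]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TF}{\mathrm{TF}}
\begin{document}

\title{Conformal Killing gravity without assuming homogeneity:\\ The accelerating universe is stable but rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three requirements are examined for Harada's third-order gravitational field equation, which produces cosmic acceleration without dark energy: its new term should be compatible with rotation, the acceleration should not depend on assumed symmetries, and it should coexist with cosmic structure and gravitational waves. The first is met by an exact vacuum solution that generalizes the Kerr--de Sitter metric. For the other two, we classify, in the full nonlinear theory, the spatially periodic perfect-fluid solutions near any expanding flat Friedmann solution in which the new term is present. No symmetry or equation of state is assumed, yet all of them are exactly homogeneous, of Bianchi type I. For arbitrary matter, the inhomogeneity is bounded by the anisotropic stress. Every such dust solution near Harada's isotropizes and accelerates at late times, so the second requirement is met. The third fails, for either sign and any nonzero size of the new term. In particular, linear tensor modes cannot oscillate and gravitational wave fronts cannot exist, whatever the matter content.
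\end{abstract}

\maketitle

\section{Introduction}

Harada~\cite{Harada1} proposed a gravitational field equation, now called conformal Killing gravity~\cite{MM1}, in which the cosmological constant is an integration constant and energy conservation is automatic. He found two solutions that general relativity does not have. One is a Schwarzschild-like metric with an $r^4$ term. The other is a matter-dominated Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe that passes from deceleration to acceleration. Both were derived under strong symmetry assumptions, which nature satisfies only approximately. This suggests a first requirement:
\begin{enumerate}
\item The new term in the vacuum solution is compatible with rotation.
\end{enumerate}
The static spherically symmetric vacuum solutions have been classified~\cite{Barnes1,CN1}, and wave metrics~\cite{Barnes2,Gurses} and three-dimensional black holes~\cite{CN2} are known. To our knowledge, no four-dimensional rotating black hole carrying the new term has been given. The corresponding requirement in cosmology is more demanding:
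\begin{enumerate}
\setcounter{enumi}{1}
\item The acceleration persists when homogeneity and isotropy are not assumed.
\end{enumerate}
The existing cosmological studies~\cite{Harada2,MM1,CN1,MM2,DESI} start from the FLRW metric and so leave this open. Finally, an explanation of the observed acceleration has to apply to a universe like ours:
\begin{enumerate}
\setcounter{enumi}{2}
\item The new term coexists with growing density perturbations and with gravitational waves.
\end{enumerate}

Opinion on the third requirement is divided. Mantica and Molinari~\cite{MM2} obtained a growing density contrast by assuming that an overdense sphere evolves as a separate FLRW universe. Chaudhary \textit{et al.}~\cite{DESI} computed microwave background and matter spectra and reported a Bayesian preference for the model over $\Lambda$CDM. In contrast, Feng and Chen~\cite{FC} remarked that any perturbed solution must still possess a Killing tensor, and they regarded this as unphysical in an inhomogeneous universe. Their remark is the closest precursor of the present work. It does not decide the matter, because there are metrics arbitrarily near FLRW that have the required tensor and contain free functions of all three space coordinates; see Eq.~\eqref{eq:liouville}. A separate objection, concerning conserved charges, was raised in Ref.~\cite{AT}.

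Three questions therefore remain. Can the black hole rotate? What are all the solutions near the accelerating universe? Do they accelerate as well?

We answer these questions as follows. We first obtain an exact rotating vacuum solution. We then solve the linearized field equation around flat FLRW for every nonzero wave vector and arbitrary matter. Our main result is nonlinear: every spatially periodic perfect-fluid solution near the accelerating universe is exactly homogeneous. For dust, all these solutions isotropize and accelerate. Harada's conclusion thus extends from a single symmetric ansatz to an entire neighborhood in the space of solutions, with homogeneity derived instead of assumed. The same result shows that this neighborhood contains no cosmic structure.

Section~\ref{sec:FE} writes the field equation as a Poisson bracket and applies it to wave fronts. The rotating solution is in Sec.~\ref{sec:Kerr}. Linear perturbations are treated in Sec.~\ref{sec:lin}, the nonlinear theorem is proved in Sec.~\ref{sec:nonlin}, and the late-time behavior is found in Sec.~\ref{sec:acc}. We conclude in Sec.~\ref{sec:sum}.

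Units are such that $c=8\pi G=1$, and the signature is $(-,+,+,+)$. Latin indices are spatial, and TF denotes the trace-free part of a $3\times3$ matrix. The letter $C$ denotes positive constants that may change from line to line.

\section{Gravitational field equation\label{sec:FE}}

Define
\begin{equation}
A_{\mu\nu}\equiv R_{\mu\nu}-\tfrac13Rg_{\mu\nu}-T_{\mu\nu}+\tfrac16Tg_{\mu\nu}.
\end{equation}
Equivalently,
\begin{equation}
G_{\mu\nu}=T_{\mu\nu}+A_{\mu\nu}+\tfrac12(\tr A)g_{\mu\nu}.
\label{eq:einstein}
\end{equation}
Harada's equation is $\nabla_\rho A_{\mu\nu}+\nabla_\mu A_{\nu\rho}+\nabla_\nu A_{\rho\mu}=0$, which says that $A$ is a Killing tensor. This reformulation is due to Mantica and Molinari~\cite{MM1} and Barnes~\cite{Barnes1}.

We represent a symmetric tensor by a polynomial in the momentum, $\hat A=A^{\mu\nu}p_\mu p_\nu$. A Killing tensor is a quadratic constant of geodesic motion, so the field equation is
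\begin{equation}
\{\hat A,\hat g\}\equiv
\frac{\partial\hat A}{\partial x^\mu}\frac{\partial\hat g}{\partial p_\mu}
-\frac{\partial\hat A}{\partial p_\mu}\frac{\partial\hat g}{\partial x^\mu}=0.
\label{eq:FE}
\end{equation}

This form has an exact consequence for gravitational waves, which we derive by the classical method of discontinuities~\cite{Lich}. Let $g$ and $T$ be smooth up to a hypersurface $\varphi=0$ from either side. Across it, let $T$ be continuous and let $g$ be of class $C^r$ with $r\ge2$. Put $\ell=d\varphi$, and denote by $[\,\cdot\,]_j$ the jump of the $j$th derivative with respect to $\varphi$. If $A$ is $C^{j-1}$ and $j\le r+1$, the jump of the $(j-1)$th derivative of Eq.~\eqref{eq:FE} is
\begin{equation}
(g^{\mu\nu}\ell_\mu p_\nu)\,[\hat A]_j=(A^{\mu\nu}\ell_\mu p_\nu)\,[\hat g]_j .
\label{eq:jump}
\end{equation}
The right-hand side vanishes for $j\le r$. Since $A$ is continuous, it is $C^r$ by induction.

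Now take $j=r+1$, and suppose that $\ell$ is not an eigenvector of $A$. The two linear forms in Eq.~\eqref{eq:jump} are then independent, so the first divides $[\hat g]_{r+1}$:
\begin{equation}
[\hat g]_{r+1}=(g^{\mu\nu}\ell_\mu p_\nu)(V^\rho p_\rho).
\end{equation}
This jump is removed by the change $x^\mu\to x^\mu-V^\mu\varphi^{r+2}/[2(r+2)!]$ on the side $\varphi>0$. Repeating the argument, we can make $g$ as many times differentiable as we wish. Hence \emph{the curvature and its covariant derivatives can jump only across a hypersurface whose normal is an eigenvector of $A$.}

If $\ell$ is a null eigenvector, then $\hat A(\ell)=0$. Moreover, $\hat A$ is constant along null geodesics, and every inextendible null geodesic meets a Cauchy surface. We therefore obtain the following statement.

\emph{If $\hat A(\ell)\ne0$ for all nonzero null covectors $\ell$ on one Cauchy surface, then no null hypersurface anywhere in the spacetime carries a wave front of the above type.}

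No smallness condition and no matter model are involved. The accelerating universe satisfies the hypothesis, as Eq.~\eqref{eq:background} will show. The vacuum $pp$-waves of Refs.~\cite{Barnes2,Gurses} do not, because their wave vector is an eigenvector of the Ricci tensor.

\section{Axially symmetric stationary vacuum solution\label{sec:Kerr}}

We consider Carter's metrics~\cite{Carter},
\begin{equation}
ds^2=-\frac{\Delta_r}{\Sigma}(d\tau+y^2d\psi)^2+\frac{\Sigma}{\Delta_r}dr^2
+\frac{\Sigma}{\Delta_y}dy^2+\frac{\Delta_y}{\Sigma}(d\tau-r^2d\psi)^2,
\label{eq:carter}
\end{equation}
where $\Sigma=r^2+y^2$ and the functions $\Delta_r(r)$ and $\Delta_y(y)$ are arbitrary. The inverse metric is $\hat g=(U_r+U_y)/\Sigma$, with
\begin{equation}
U_r=\Delta_rp_r^2-\frac{(r^2p_\tau+p_\psi)^2}{\Delta_r},\qquad
U_y=\Delta_yp_y^2+\frac{(y^2p_\tau-p_\psi)^2}{\Delta_y}.
\end{equation}
Carter's Killing tensor is $\hat B=U_y-y^2\hat g$. Indeed,
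\begin{equation}
\{\hat B,\hat g\}=-\frac{\hat g}{\Sigma}\left(\{U_y,y^2\}+\{y^2,U_y\}\right)=0.
\label{eq:B}
\end{equation}
Its eigenvalue is $-y^2$ on the plane defined by the first two terms of Eq.~\eqref{eq:carter}, and $r^2$ on the plane defined by the last two. The Ricci tensor is also a multiple of the identity on each of these planes, with respective eigenvalues~\cite{Carter,HHOY}
\begin{equation}
R_1=-\frac{\Delta_r''}{2\Sigma}+\zeta,\qquad
R_2=-\frac{\Delta_y''}{2\Sigma}-\zeta,\qquad
\zeta=\frac{r\Delta_r'-\Delta_r-y\Delta_y'+\Delta_y}{\Sigma^2}.
\label{eq:ricci}
\end{equation}

In vacuum it follows that $\hat A=f_1\hat g+f_2\hat B$ for some functions $f_1$ and $f_2$, and Eq.~\eqref{eq:FE} becomes $\hat g\{f_1,\hat g\}+\hat B\{f_2,\hat g\}=0$. The polynomial $\hat g$ is irreducible and does not divide $\hat B$, so both brackets vanish. Thus $f_1$ and $f_2$ are constants, which we call $-\Lambda/3$ and $-\lambda$. Using $R_{\mu\nu}=A_{\mu\nu}-(\tr A)g_{\mu\nu}$, we find that the vacuum equation is equivalent to
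\begin{equation}
R_1=\Lambda+\lambda(2r^2-y^2),\qquad R_2=\Lambda+\lambda(r^2-2y^2).
\label{eq:R12}
\end{equation}

These equations are linear in $(\Delta_r,\Delta_y)$. The pair $(-r^4/3,-y^4/3)$ has $\zeta=(y^2-r^2)/\Sigma$ and gives $R_1=R_2=1$. The pair $(-r^6/5,\,y^6/5)$ has $\zeta=-(r^4-r^2y^2+y^4)/\Sigma$ and gives
\begin{equation}
R_1=\frac{2r^4+r^2y^2-y^4}{\Sigma}=2r^2-y^2,\qquad
R_2=\frac{r^4-r^2y^2-2y^4}{\Sigma}=r^2-2y^2 .
\end{equation}
In the homogeneous problem, $R_1+R_2=0$ forces $\Delta_r$ and $\Delta_y$ to be quadratics with opposite leading coefficients, and $R_1=0$ then equates their constant terms. The general vacuum solution of the form~\eqref{eq:carter} is therefore
\begin{subequations}
\label{eq:sextic}
\begin{align}
\Delta_r&=c_0-2Mr+c_2r^2-\frac{\Lambda}{3}r^4-\frac{\lambda}{5}r^6,\\
\Delta_y&=c_0+c_1y-c_2y^2-\frac{\Lambda}{3}y^4+\frac{\lambda}{5}y^6 .
\end{align}
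\end{subequations}

To obtain a regular axis, we introduce a rotation parameter, denoted by $a$ in this section only. We put $L=\Lambda/3-\lambda a^2/5$ and choose $c_0=a^2$, $c_1=0$, and $c_2=1-La^2$. The substitution $y=a\cos\theta$, $\tau=t-a\phi/\Xi$, $\psi=\phi/(a\Xi)$ gives
\begin{equation}
ds^2=-\frac{\Delta_r}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2
+\frac{\Sigma}{\Delta_r}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2,
\label{eq:kerr}
\end{equation}
where
\begin{subequations}
\begin{align}
\Delta_r&=(r^2+a^2)\Big(1-Lr^2-\frac{\lambda}{5}r^4\Big)-2Mr,\\
\Delta_\theta&=1+La^2\cos^2\theta-\frac{\lambda}{5}a^4\cos^4\theta,\qquad \Xi=\Delta_\theta|_{\theta=0}.
\end{align}
\end{subequations}
We take the parameters such that $\Delta_\theta>0$. Then $g_{\phi\phi}/(g_{\theta\theta}\sin^2\theta)\to1$ at both poles, so there is no conical singularity when $\phi$ has period $2\pi$. For $|a|<M$ and small $\Lambda$ and $\lambda$, the Kerr horizons persist, since they are simple roots of $\Delta_r$.

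For $\lambda=0$, Eq.~\eqref{eq:kerr} is the Kerr--de Sitter metric. For $a=0$, it is Harada's solution, $-g_{tt}=1-2M/r-\Lambda r^2/3-\lambda r^4/5$. Its scalar curvature is $R=4\Lambda+6\lambda(r^2-a^2\cos^2\theta)$, so it is not an Einstein metric when $\lambda\ne0$.

\section{Accelerating universe}

We now turn to cosmology. We solve the linearized equation, use it to classify the nearby exact solutions, and then follow those solutions to late times.

\subsection{Equations of motion for the perturbations\label{sec:lin}}

Write $p_\mu=(E,\bm p)$. The spatially flat FLRW solutions are~\cite{Harada2,MM1}
\begin{equation}
\hat g=-E^2+\frac{|\bm p|^2}{a^2(t)},\qquad
A=-\frac{\Lambda}{3}g-2DF,\qquad \hat F=|\bm p|^2,
\label{eq:background}
\end{equation}
with constants $\Lambda$ and $D$. For $H=\dot a/a$, Eq.~\eqref{eq:einstein} gives
\begin{equation}
H^2=\frac{\rho+\Lambda}{3}+Da^2 .
\end{equation}
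With $a=1$ today, Harada's accelerating solution is the case of dust with $\Lambda=0$ and $D=H_0^2(1-\Omega_{\rm m})>0$. The fits of Ref.~\cite{DESI} have $D<0$. We assume only that $D\neq0$ and $H>0$.

For any other solution, we define $F$ by the middle equation in~\eqref{eq:background}, with the same constants. The field equation is then
\begin{equation}
\{\hat F,\hat g\}=0,\qquad
T^\mu{}_\nu=Z^\mu{}_\nu+\big(\Lambda+D\tr F-\tfrac12R\big)\delta^\mu_\nu,\qquad
Z^\mu{}_\nu\equiv R^\mu{}_\nu+2DF^\mu{}_\nu .
\label{eq:system}
\end{equation}

We identify spatial tensors with polynomials in $\bm p$. In Gaussian coordinates, $\hat g=-E^2+h$ with $h=h^{ij}p_ip_j$. Write $\hat F=\alpha E^2+Ev+b$, where $\alpha$, $v$, and $b$ have degree 0, 1, and 2 in $\bm p$. The four powers of $E$ in $\{\hat F,\hat g\}=0$ give
\begin{equation}
\dot\alpha=0,\quad 2\dot v=\{\alpha,h\}_3,\quad
2(\dot b+\alpha\dot h)=\{v,h\}_3,\quad \dot h\,v=\{b,h\}_3,
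\label{eq:gauss}
\end{equation}
where $\{\,,\}_3$ is the spatial Poisson bracket.

For later use, we linearize around the more general homogeneous pair
\begin{equation}
\bar U:\qquad \hat g=-E^2+h^{ij}(t)p_ip_j,\qquad \hat F=|\bm p|^2,
\label{eq:Ubar}
\end{equation}
which satisfies $\{\hat F,\hat g\}=0$ for any $h^{ij}(t)$. Take a mode with nonzero wave vector, and rotate the axes so that it is proportional to $e^{ikz}$ with $k>0$. A gauge vector $\xi^\mu(t)e^{ikz}$ changes $\delta\hat F$ by $-2ikp_z\,\xi^\mu p_\mu$. There is thus exactly one gauge in which $\delta\hat F$ does not contain $p_z$. In that gauge we write
\begin{equation}
\delta\hat F=\alpha E^2+Ev+b,
\label{eq:gauge}
\end{equation}
where $v$ and $b$ now depend only on $t$ and $p_\perp=(p_x,p_y)$. The linearized bracket is
\begin{equation}
\mathcal S\equiv-2E\,\partial_t\delta\hat F+2ik\,h^{zj}p_j\,\delta\hat F
-\dot h\,\partial_E\delta\hat F-2ikp_z\,\delta\hat g .
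\label{eq:S}
\end{equation}
Let $h_\perp$ be $h$ at $p_z=0$, and let $m=k(h^{zx}p_x+h^{zy}p_y)$. Setting $p_z=0$ in $\mathcal S=0$, we find
\begin{subequations}
\label{eq:modes}
\begin{align}
\dot\alpha&=0,\qquad \dot v=i\alpha m,\label{eq:m1}\\
\dot b+\alpha\dot h_\perp&=imv,\label{eq:m2}\\
\dot h_\perp v&=2imb.\label{eq:m3}
\end{align}
The terms containing $p_z$ determine the metric perturbation:
\begin{equation}
\delta\hat g=h^{zz}\delta\hat F-\frac{1}{2ik}\Big(\frac{2\dot m}{k}+\dot h^{zz}p_z\Big)(2\alpha E+v).
\label{eq:m4}
\end{equation}
\end{subequations}

We also need $\mathcal P\equiv(\delta Z^i{}_j)^{\TF}$, which on FLRW is the linear anisotropic stress of the matter. Parametrize $\delta\hat g=2\Phi E^2+2E\beta^ip_i-a^{-2}\chi_{ij}p_ip_j$. In terms of the lapse $N=1+\Phi$, the shift $\beta$, and the extrinsic curvature $K^i{}_j$, the spatial projection of the Ricci tensor is
\begin{equation}
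{}^{(3)}\!R^i{}_j+N^{-1}(\partial_t-\mathcal L_\beta)K^i{}_j+KK^i{}_j-N^{-1}\,{}^{(3)}\nabla^i\,{}^{(3)}\nabla_jN .
\label{eq:ADM}
\end{equation}
This equals $R^i{}_j$ to first order around $\bar U$. When $h^{ij}=a^{-2}\delta^{ij}$, it gives
\begin{equation}
\mathcal P=\Big[(\partial_t+3H)\kappa_{ij}+\frac{r_{ij}-\partial_i\partial_j\Phi}{a^2}
+2Da^2(\delta F^{ij}+\chi_{ij})\Big]^{\TF},
\label{eq:Pgen}
\end{equation}
where $\kappa_{ij}=\frac12\dot\chi_{ij}-\partial_{(i}\beta_{j)}$ and $r_{ij}=\partial_l\partial_{(i}\chi_{j)l}-\frac12\partial_l\partial_l\chi_{ij}-\frac12\partial_i\partial_j\chi_{ll}$.

On FLRW we have $m=0$. Equations~\eqref{eq:modes} then give $v=0$, a constant $\alpha$, and
\begin{equation}
\dot b=\frac{2H\alpha}{a^2}p_\perp^2,\qquad
\Phi=\frac{\alpha}{2a^2},\qquad \beta^ip_i=\frac{H\alpha}{ika^2}p_z,\qquad \chi=-b .
\label{eq:iso}
\end{equation}
Hence $\kappa_{ij}=-H\alpha a^{-2}\delta_{ij}$ is a pure trace, and $\delta F^{ij}+\chi_{ij}=0$. Only the middle term of Eq.~\eqref{eq:Pgen} survives:
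\begin{equation}
\mathcal P=-\frac{k^2}{2a^2}\Big[b+\Big(\tr b-\frac{\alpha}{a^2}\Big)p_z^2\Big]^{\TF}.
\label{eq:P}
\end{equation}

Integrating the first of Eqs.~\eqref{eq:iso}, we get $b=e+(2\Psi_0-\alpha a^{-2})p_\perp^2$, where $\Psi_0$ is a constant and $e$ is a constant transverse trace-free tensor. The slices have no shear, so $\Phi$ and $\Psi=\frac14\tr b$ are the two Bardeen potentials. We arrive at the following result.

\emph{For any matter content, a linear mode with $k\neq0$ has no vector part, has a time-independent tensor part $-e$, and has the potentials}
\begin{equation}
\Phi=\frac{\alpha}{2a^2},\qquad \Psi=\Psi_0-\frac{\alpha}{2a^2}.
\label{eq:bardeen}
\end{equation}
\emph{It must be supported by the anisotropic stress}
\begin{equation}
\mathcal P=-\frac{k^2}{a^2}\Big[\frac e2+\Big(\Psi_0-\frac{\alpha}{a^2}\Big)p_z^2\Big]^{\TF}.
\end{equation}
\emph{For a perfect fluid, $\mathcal P=0$ forces $e=\Psi_0=\alpha=0$, and the mode is pure gauge.}

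Three remarks are in order. First, $\Phi+\Psi$ is constant, so there is no linear integrated Sachs--Wolfe effect. Second, $\Phi\propto a^{-2}$ excludes the nearly constant potential that drives structure formation in the matter era. The growing mode of Ref.~\cite{MM2} is therefore not a solution at any $k\ne0$, and $\Lambda$CDM-like spectra such as those of Ref.~\cite{DESI} must be read as predictions of a dark-energy model with the same expansion history. Third, the free data $\alpha$, $\Psi_0$, and $e$ correspond to the exact metrics of Liouville type
\begin{equation}
ds^2=\big[a^2(\eta)+f(\bm x)\big]\big[-d\eta^2+\gamma_{ij}(\bm x)dx^idx^j\big].
\label{eq:liouville}
\end{equation}
For arbitrary $f$ and $\gamma$, these have the Killing tensor $\gamma^{ij}p_ip_j-f\hat g$, by the calculation in Eq.~\eqref{eq:B}. The existence of a Killing tensor alone thus does not imply homogeneity.

\subsection{Nonlinear rigidity\label{sec:nonlin}}

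The linear result does not by itself settle the nonlinear problem. A nearby solution may have a small homogeneous anisotropy $\epsilon$. This enters Eqs.~\eqref{eq:modes} through $m\sim\epsilon k$, which is not small at short wavelengths. We therefore need an estimate that is uniform in both $\epsilon$ and $k$.

\subsubsection{Preliminary}

Fix $a(t)$ with $H>0$ on $J=[t_1,t_2]$, and fix $k_0>0$. Let $h^{ij}$ in Eq.~\eqref{eq:Ubar} differ from $a^{-2}\delta^{ij}$ by at most $\epsilon$ in $C^3(J)$. Consider any smooth mode with $k\ge k_0$ in the gauge~\eqref{eq:gauge}, without imposing an equation on it, and put $s=\|\mathcal S\|_{C^2(J)}+\|\mathcal P\|_{C^0(J)}$. We show that, if $\epsilon$ is small enough,
\begin{equation}
\sup_J\big(|\delta\hat g|+|\delta\hat F|\big)\le Ck^\nu s .
\label{eq:lemma}
\end{equation}
Here $\nu$ is an absolute integer. The constant $C$ and the bound on $\epsilon$ do not depend on $k$ or $h$.

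In the proof, every equation and estimate is understood up to an additive error bounded by $Ck^\nu s$. This is legitimate because each of the finitely many steps multiplies earlier errors by at most a fixed power of $k$, and $\mathcal S$ is differentiated at most twice. With this convention, Eqs.~\eqref{eq:modes} and $\mathcal P=0$ hold. Let $Y=\sup_J(|\alpha|+|b|)$. We use freely that $1\le Ck$ and that $m$ and $\dot m$ are $O(\epsilon k)$.

The polynomial $\dot h_\perp$ is close to $-2Ha^{-2}p_\perp^2$, so multiplication by it is injective with a uniform lower bound. Equations~\eqref{eq:m3} and~\eqref{eq:m1} give
\begin{equation}
v,\ \dot v,\ \ddot v=O(\epsilon kY).
\label{eq:vbound}
\end{equation}
Equation~\eqref{eq:m2} then gives
\begin{equation}
\dot b-2H\alpha a^{-2}p_\perp^2=O(\epsilon k^2Y),
\label{eq:bbound}
\end{equation}
and the time derivative of the left-hand side obeys the same bound.

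By Eq.~\eqref{eq:ADM}, $\mathcal P$ is a linear combination of
\begin{equation}
k^2\Phi,\quad\Phi,\quad\dot\Phi,\quad k\beta,\quad k\dot\beta,\quad
k^2\chi,\quad\chi,\quad\dot\chi,\quad\ddot\chi,\quad\delta F^{ij},
\label{eq:list}
\end{equation}
whose coefficients are independent of $k$ and smooth in $(h,\dot h,\ddot h)$. Equation~\eqref{eq:m4} reads
\begin{equation}
\Phi=\tfrac12h^{zz}\alpha,\qquad
\beta^ip_i=\tfrac12h^{zz}v-\frac{\alpha w}{2ik},\qquad
\chi=-a^2h^{zz}b+\frac{a^2wv}{2ik},
\label{eq:comps}
\end{equation}
where $w=2\dot m/k+\dot h^{zz}p_z$ equals $-2Ha^{-2}p_z+O(\epsilon)$ in $C^2(J)$.

It follows from Eqs.~\eqref{eq:vbound}, \eqref{eq:bbound}, and~\eqref{eq:comps} that each entry of~\eqref{eq:list} is $O(k^2Y)$. We may therefore use the isotropic coefficients of Eq.~\eqref{eq:Pgen} at the cost of $O(\epsilon k^2Y)$. By the same equations, each entry changes by only $O(\epsilon k^2Y)$ when $\Phi$, $\beta$, and $\chi$ are replaced by their expressions in Eq.~\eqref{eq:iso}. After this replacement, $\kappa^{\TF}$ and $\dot\kappa^{\TF}$ are $O(\epsilon k^2Y)$ by Eq.~\eqref{eq:bbound}. Hence Eq.~\eqref{eq:P} holds up to $O(\epsilon k^2Y)$.

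The condition $\mathcal P=0$ now gives $b=(\tr b-\alpha a^{-2})p_\perp^2+O(\epsilon Y)$. Taking the trace and substituting back, we obtain
\begin{equation}
b=\frac{\alpha}{a^2}p_\perp^2+O(\epsilon Y)=-\frac{\alpha}{2H}\dot h_\perp+O(\epsilon Y).
\label{eq:bsol}
\end{equation}
In particular, $Y\le C|\alpha|$ for small $\epsilon$. Inserting Eq.~\eqref{eq:bsol} into Eq.~\eqref{eq:m3}, we find $v=-i\alpha m/H+O(\epsilon|m|Y)$. Equation~\eqref{eq:m2} becomes
\begin{equation}
\dot b+\alpha\dot h_\perp=\frac{\alpha m^2}{H}+O(\epsilon|m|^2Y).
\end{equation}
We take the trace, integrate over $J$, and use Eq.~\eqref{eq:bsol} at the two end points. Since $m$ is real, the result is
\begin{equation}
\alpha\left[\frac{4}{a^2(t_1)}-\frac{4}{a^2(t_2)}+\int_J\frac{|m|^2}{H}dt\right]
=O(\epsilon Y)\left[1+\int_J|m|^2dt\right].
\label{eq:key}
\end{equation}

Because the universe expands, the end-point contribution and the integral on the left are both positive. They cannot cancel, however large $m$ is. Thus $|\alpha|\le C\epsilon Y$, and so $Y\le C\epsilon Y$. Restoring the additive error and taking $\epsilon$ small, we obtain $Y\le Ck^\nu s$. Equations~\eqref{eq:vbound} and~\eqref{eq:m4} then give Eq.~\eqref{eq:lemma}, with $\nu$ increased by one.

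\subsubsection{All nearby solutions}

We take space to be a flat torus $\mathbb T^3$ of any size and shape. Let the background~\eqref{eq:background}, with density $\rho$ and pressure $P$, satisfy $D\neq0$, $H>0$, and $\rho+P\ne0$ on a compact time interval $I$. Let $J=[t_1,t_2]$, with $t_1<t_2$, lie in the interior of $I$. An energy-momentum tensor near that of the background has a simple timelike eigenvalue. It therefore has a unique smooth decomposition
\begin{equation}
T_{\mu\nu}=(\rho+P)u_\mu u_\nu+Pg_{\mu\nu}+\Pi_{\mu\nu},
\label{eq:T}
\end{equation}
where the anisotropic stress $\Pi$ is trace-free and orthogonal to the unit vector $u$. We write $U=(g^{\mu\nu},F^{\mu\nu})$, and $\langle U\rangle$ for its average over the space coordinates. Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{There are absolute integers $n$ and $n'$, and positive constants $\epsilon$ and $C$ depending on the background, $I$, $J$, and $\mathbb T^3$, with the following property. Every smooth solution of Eq.~\eqref{eq:FE} on $I\times\mathbb T^3$ for which $U$ is within $\epsilon$ of the background in $C^{n'}$ admits Gaussian coordinates on $J\times\mathbb T^3$ in which}
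\begin{equation}
\|U-\langle U\rangle\|_{C^0}\le C\,\|\Pi\|_{C^n}.
\label{eq:main}
\end{equation}
\emph{If the matter is a perfect fluid, then in these coordinates}
\begin{equation}
ds^2=-dt^2+g_{ij}(t)dx^idx^j,\qquad \hat A=-\frac{\Lambda'}{3}\hat g-2D|\bm p|^2
\label{eq:bianchi}
\end{equation}
\emph{holds exactly, with a constant $\Lambda'$ close to $\Lambda$.}
\medskip

The hypothesis on $U$ holds whenever $g$ and $T$ are sufficiently close to the background in $C^{n'+2}$. The proof has four steps.

\emph{Step 1: coordinates.} On the background, $\tr F=3a^2$ is strictly increasing. Hence the level set $\tr F=3a^2(t_1)$ of the given solution is a spacelike torus close to $t=t_1$. We choose harmonic coordinates on it, by adding to each $x^i$ a periodic solution of a Poisson equation. We extend them along the normal geodesics to Gaussian coordinates on $J\times\mathbb T^3$. These operations are continuous with a fixed loss of derivatives. Choosing $n'$ accordingly and renaming $\epsilon$, we may assume that $U$ is within $\epsilon$ of the background in $C^{2n}(J\times\mathbb T^3)$. Put
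\begin{equation}
X=U-\langle U\rangle,\qquad q=\|X\|_{C^n}^2+\|\Pi\|_{C^n}.
\end{equation}
Below, $O(q)$ means bounded by $Cq$ in $C^{n-n_0}$, where $n_0$ is an absolute integer that does not depend on $n$.

\emph{Step 2: the homogeneous part.} Average Eqs.~\eqref{eq:gauss} over space. The terms linear in $X$ drop out, and the averaged coefficients obey
\begin{equation}
\dot\alpha=O(q),\qquad \dot h\,v=O(q),\qquad \dot b+\alpha\dot h=O(q).
\end{equation}
Since $\dot h$ is bounded away from zero, $v=O(q)$. Therefore
\begin{equation}
\langle\hat F\rangle+\alpha_1\langle\hat g\rangle=c^{ij}p_ip_j+O(q),
\end{equation}
with constants $\alpha_1=O(\epsilon)$ and $c^{ij}=\delta^{ij}+O(\epsilon)$. We replace $F$ by $F+\alpha_1g$, which only shifts $\Lambda$, and we make $c^{ij}=\delta^{ij}$ by a linear change of the $x^i$ close to the identity. The coordinate conditions of Step 1 are preserved, and the nonzero wave vectors stay above a fixed $k_0$. Now
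\begin{equation}
U=\bar U+X+O(q),
\end{equation}
where $\bar U$ has the form~\eqref{eq:Ubar} with $h^{ij}=\langle g^{ij}\rangle$.

The components $Z^0{}_i$ vanish for $\bar U$. By Eqs.~\eqref{eq:system} and~\eqref{eq:T}, $Z^0{}_i=(\rho+P)u^0u_i+\Pi^0{}_i$, so $u_i=O(\|X\|_{C^n}+q)$. It follows that
\begin{equation}
(Z^i{}_j)^{\TF}=\big[(\rho+P)u^iu_j+\Pi^i{}_j\big]^{\TF}=O(q).
\end{equation}
We expand this equation and $\{\hat F,\hat g\}=0$ around $\bar U$. The terms linear in $X$ have zero average, and the remainders are $O(q)$. Hence, with $\bar Z$ the value of $Z$ for $\bar U$,
\begin{equation}
(\bar Z^i{}_j)^{\TF}=O(q),\qquad \mathcal S[X]=O(q),\qquad \mathcal P[X]=O(q),
\label{eq:sources}
\end{equation}
where $\mathcal S$ and $\mathcal P$ denote the two linearized operators in a general gauge.

\emph{Step 3: the inhomogeneous modes.} Write each Fourier mode of $X$ as $X_k=X_k^\flat+\mathcal L_\xi\bar U$, with $X^\flat_k$ in the gauge~\eqref{eq:gauge}. By construction, $k|\xi|\le C|X_k|\le Ck^{-n}$. The gauge term does not contribute to $\mathcal S$, because the bracket vanishes exactly for $\bar U$. Its contribution to $\mathcal P$ is
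\begin{equation}
\big(\xi^0\partial_t\bar Z^i{}_j+\bar Z^i{}_l\,\partial_j\xi^l-\bar Z^l{}_j\,\partial_l\xi^i\big)^{\TF}.
\end{equation}
This involves only the trace-free part of $\bar Z^i{}_j$, so it is at most $Cqk^{-n}$. By Eq.~\eqref{eq:sources}, the mode $X_k^\flat$ thus has $s\le Cqk^{n_0+2-n}$. Equation~\eqref{eq:lemma} gives
\begin{equation}
\sup_J|X_k^\flat|\le C\theta_k,\qquad \theta_k\equiv q\,k^{\nu+n_0+2-n}.
\end{equation}

It remains to bound $\xi$ in terms of $\theta_k$. The gauge variation of the metric is
\begin{equation}
\mathcal L_\xi\hat g=\xi^0\dot h+2E\,\dot\xi^\mu p_\mu-2ik\,h^{zj}p_j\,\xi^\mu p_\mu .
\end{equation}
Since the coordinates are Gaussian, the metric part of $X_k$ has no terms containing $E$. Therefore
\begin{equation}
\dot\xi^0=O(\theta_k),\qquad \dot\xi^i-ik\,h^{zi}\xi^0=O(\theta_k).
\label{eq:xi}
\end{equation}
At $t=t_1$, the function $\tr F$ is constant and the coordinates are harmonic. We expand these two conditions around $\bar U$, again with remainders $O(q)$, and obtain
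\begin{equation}
\xi^0\,\partial_t\tr\bar F=O(\theta_k),\qquad k\,h^{zz}\xi^i=O(\theta_k+|\xi^0|)\qquad(t=t_1).
\end{equation}
Here $\partial_t\tr\bar F$ is close to $6Ha^2>0$. Integrating Eq.~\eqref{eq:xi}, we find that $\xi$ and $\dot\xi$ are $O(k\theta_k)$ on $J$. Hence $\sup_J|X_k|\le Ck^2\theta_k$. We now fix $n=\nu+n_0+8$, so that $k^2\theta_k=qk^{-4}$. This is summable over the three-dimensional lattice of wave vectors, and we obtain
\begin{equation}
\|X\|_{C^0}\le C\big(\|X\|^2_{C^n}+\|\Pi\|_{C^n}\big).
\label{eq:quad}
\end{equation}

\emph{Step 4: interpolation.} The loss of derivatives in Eq.~\eqref{eq:quad} is absorbed by a device familiar from Nash--Moser theory. The interpolation inequality for $C^n$ norms~\cite{Hamilton} gives
\begin{equation}
\|X\|_{C^n}^2\le C\|X\|_{C^0}\|X\|_{C^{2n}}\le C\epsilon\|X\|_{C^0}.
\end{equation}
For small $\epsilon$, Eq.~\eqref{eq:quad} thus implies Eq.~\eqref{eq:main}. If $\Pi=0$, then $X=0$ and $q=0$. Hence $U=\bar U$, which is Eq.~\eqref{eq:bianchi}. This completes the proof.

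\medskip
The homogeneity of a perfect-fluid solution persists beyond $J$, with no further smallness assumption. To see this, continue the Gaussian coordinates. The first three of Eqs.~\eqref{eq:gauss} show in turn that $\alpha=0$, $v=0$, and $b=|\bm p|^2$ remain true. The fourth becomes $p_i\partial_ih=0$. Each Fourier coefficient of $h$ then satisfies $(\bm k\cdot\bm p)h_{\bm k}=0$ identically in $\bm p$, and so it vanishes for $\bm k\ne0$. Thus Eq.~\eqref{eq:bianchi} holds as far as the Gaussian coordinates extend.

\subsection{Accelerating expansion\label{sec:acc}}

We finally determine the future of the solutions~\eqref{eq:bianchi} for dust and $D>0$, dropping the prime on $\Lambda$. The anisotropy is now allowed to be arbitrarily large. Write $g_{ij}=a^2Q_{ij}$ with $\det Q=1$, and let $\sigma=\frac12Q^{-1}\dot Q$ be the shear. It is self-adjoint with respect to $Q$, so $\tr\sigma^2\ge0$. Since $T^0{}_i=0$, the dust is comoving and $\rho=\rho_0a^{-3}$, where we take $\rho_0>0$. With $F^i{}_j=a^2Q_{ij}$, Eq.~\eqref{eq:einstein} gives
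\begin{subequations}
\begin{align}
3H^2&=\rho+\Lambda+\tfrac12\tr\sigma^2+Da^2\tr Q,\label{eq:b1}\\
\dot\sigma+3H\sigma&=-2Da^2Q^{\TF},\label{eq:b2}\\
\frac{\ddot a}{a}&=\frac{\Lambda}{3}-\frac{\rho}{6}-\frac13\tr\sigma^2+\frac23Da^2\tr Q.\label{eq:b3}
\end{align}
\end{subequations}

We measure the anisotropy by
\begin{equation}
W=\frac{\tr\sigma^2}{2Da^2}+(\tr Q-3).
\end{equation}
Both terms are nonnegative, and $W=0$ only if $\sigma=0$ and $Q=1$. Equation~\eqref{eq:b2} and $\dot Q=2Q\sigma$ give
\begin{equation}
\dot W=-\frac{4H\tr\sigma^2}{Da^2},
\label{eq:W}
\end{equation}
while Eqs.~\eqref{eq:b1} and~\eqref{eq:b3} give
\begin{equation}
3H^2=\rho+\Lambda+Da^2(3+W),\qquad
\left|\frac{\ddot a}{a}-\Big(2Da^2+\frac{\Lambda}{3}-\frac{\rho}{6}\Big)\right|\le\frac23Da^2W .
\label{eq:accel}
\end{equation}

Suppose that $H>0$ and $\Lambda+3Da^2>0$ at $t=t_1$. The first of Eqs.~\eqref{eq:accel} keeps $H/a$ above a positive constant from then on. Thus $W$ does not increase, and $Q$, $Q^{-1}$, $\sigma/a$, and $H/a$ stay bounded. The solution therefore remains regular until $a$ becomes infinite, which takes a finite proper time.

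To find the limit, set $S=\sigma/(\sqrt Da)$, $x=1/a$, and $\mathcal H=H/(\sqrt Da)$, and let a prime denote $(\sqrt Da)^{-1}d/dt$. We obtain the autonomous system
\begin{equation}
Q'=2QS,\qquad S'=-4\mathcal HS-2Q^{\TF},\qquad x'=-\mathcal Hx,
\end{equation}
where $\mathcal H^2=1+W/3+(\rho_0x^5+\Lambda x^2)/(3D)$. The orbit stays in a compact set on which $\mathcal H>0$, and $a\to\infty$ corresponds to infinite time in the new variable. Equation~\eqref{eq:W} reads $W'=-4\mathcal H\tr S^2$. By LaSalle's invariance principle~\cite{LaSalle}, the orbit approaches an invariant set on which $W'=0$. On such a set $S=0$, hence $Q^{\TF}=0$ and $Q=1$. We have proved the following analog of Wald's cosmic no-hair theorem~\cite{Wald}.

\emph{Let $D>0$. Every dust solution~\eqref{eq:bianchi} with $H>0$ and $\Lambda>-3Da^2$ at one time expands to $a=\infty$, with}
\begin{equation}
Q\to1,\qquad \frac{\sigma}{H}\to0,\qquad \frac{H^2}{Da^2}\to1,\qquad \frac{a\ddot a}{\dot a^2}\to2 .
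\label{eq:limit}
\end{equation}

By the theorem of Sec.~\ref{sec:nonlin}, this covers every periodic dust solution that is sufficiently close to Harada's during some time interval, however short. All of them isotropize and accelerate at late times.

The transition can also be located. Let $\Lambda=0$ and $W_1\equiv W(t_1)<3$. For $t\ge t_1$, Eq.~\eqref{eq:accel} implies
\begin{equation}
\ddot a<0\ \ \text{if}\ \ a^5<\frac{\rho_0}{4D(3+W_1)},\qquad
\ddot a>0\ \ \text{if}\ \ a^5>\frac{\rho_0}{4D(3-W_1)} .
\end{equation}
For $W_1=0$, both thresholds reduce to $a^5=\Omega_{\rm m}/[4(1-\Omega_{\rm m})]$, the transition point found in Ref.~\cite{Harada1}.

\section{Summary and conclusions\label{sec:sum}}

We have tested the new term of conformal Killing gravity against the three requirements of the Introduction. The outcome is collected in Table~\ref{tab:1}.

\begin{table}[htb]
\caption{\label{tab:1}The three requirements, for solutions in which the new term is present.}
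\begin{ruledtabular}
\begin{tabular}{lll}
Requirement & Earlier work & This work\\
\colrule
1. Rotation & Static case~\cite{Harada1,Barnes1,CN1} & Yes, Eq.~\eqref{eq:kerr}\\
2. No assumed symmetry & FLRW case~\cite{Harada1,Harada2,MM2} & Yes, Eqs.~\eqref{eq:bianchi}, \eqref{eq:limit}\\
3. Structure and waves & Disputed~\cite{MM2,DESI,FC} & No, Eqs.~\eqref{eq:jump}, \eqref{eq:bardeen}, \eqref{eq:main}\\
\end{tabular}
\end{ruledtabular}
\end{table}

The black hole has an exact rotating extension, and Eq.~\eqref{eq:sextic} exhausts the vacuum solutions of the form~\eqref{eq:carter}. There is related work in Riemannian signature. The vacuum equation there defines one of Gray's classes of Einstein-like metrics~\cite{Gray}, examples with two double Ricci eigenvalues were constructed by Jelonek~\cite{Jelonek}, and the Killing tensors of metrics of Carter type were studied in Ref.~\cite{ACG}.

The accelerating universe is stable, in the sense that all nearby periodic dust solutions share its late-time behavior. It is also rigid, since these solutions are all homogeneous and form a finite-dimensional family. In general relativity, the corresponding family is infinite-dimensional.

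The scope of the nonlinear theorem should be kept in mind. It assumes a flat background and periodic boundary conditions, and we have not computed the size of the neighborhood. It does not classify solutions whose Killing tensor is far from that of Eq.~\eqref{eq:background}. The linear result needs no periodicity, and the result on wave fronts needs no smallness. None of these results restricts the branch $A_{\mu\nu}\propto g_{\mu\nu}$, which is general relativity with $\Lambda$ as an integration constant.

Within this scope, the objection of Feng and Chen becomes a theorem. It applies for every $D\neq0$, however small and of either sign. The term that drives the acceleration in Harada's solution is incompatible with the usual formation of structure from small perturbations, which in this theory requires $D=0$.

\end{document}
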